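# Fermionic Networks: How Temperature Controls Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the voter model on fermionic networks, whose links move like the particles of a gas as the temperature $T$ varies. Simulations have suggested that temperature shapes these networks but does not affect opinion dynamics. We prove that it governs the time to consensus. For $n$ nodes, mean degree at least $(\ln n)^{12}$ and every cooling schedule, the consensus time is asymptotically the absorption time of a Wright–Fisher diffusion whose clock is set by the second moment of the degrees. For mean degree $n^{o(1)}$ we compute this clock. Cooling from $T_0$ to $T_0n^{-a}$ gives consensus in time $n^{\theta(a)+o(1)}$, with an explicit exponent that has transitions at $a=2/\pi^2$ and $a=6/\pi^2$. A sudden reheating by any fixed factor prevents consensus, unless it has already been reached. The proofs rest on a general limit law for the voter model on networks whose degrees change over time.

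## I. Introduction

Social, biological and technological systems are often described as networks whose links change while a process runs on them [1]. Quantum statistics provides several models of such evolution, including the bosonic networks of Bianconi and Barabási [2] and the fermionic networks of Javarone and Armano [3]. In the latter, links are particles, and temperature drives their motion.

Javarone [4] simulated the voter model on a fermionic network cooled from $T=100$ to $T=60$ and then reheated. He found that the structure responded to temperature, but detected no effect on opinion dynamics. We know of no analytical treatment of this question.

For static networks, Sood and Redner [5] predicted a consensus time proportional to $n\langle k\rangle^2/\langle k^2\rangle$. Oliveira [6] and Chen, Choi and Cox [7] proved coalescent and Wright–Fisher limits under mixing conditions.

For dynamic networks, Avena et al. [8] obtained a Wright–Fisher limit on rewired regular graphs, and Fernley [9] studied stationary evolving scale-free graphs. The general bounds of Berenbrink et al. [10], extended by Rocha Avila, Dell and Lapinskas [11], assume that every degree is fixed. Without that assumption, consensus can take exponential time [10]. Related time changes appear for time-dependent flip rates [12] and for structured populations in a stationary random environment [13].

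These results do not apply to a cooling fermionic network, which is not stationary and whose degrees can change by a factor of almost $n$. We prove a limit law that allows such changes (Theorems 1 and 2). It gives the asymptotic distribution of the consensus time, at the price of a polylogarithmic minimum degree. Applied to fermionic networks, it shows that cooling can shorten consensus from order $n$ to polylogarithmic time (Theorem 3 and Corollary 4).

Section II defines the model. Section III proves the structural facts that we need. Section IV treats opinion dynamics, and Section V concludes.

## II. Quantum Complex Networks

A fermionic network on the nodes $1,\dots,n$ assigns to node $i$ a bundle of $n-i$ levels, one for each possible link $\{i,j\}$ with $j>i$. Each level holds at most one particle, and occupied levels are the links.

We write $p_i$ for the number of particles in bundle $i$ and $m$ for their total. Bundle $i$ is *full* if $p_i=n-i$. At the initial temperature $T_0$, the network is an Erdős–Rényi graph with link probability $\zeta$. Throughout, $d=\zeta n$ satisfies
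$$(\ln n)^{12}\le d\le n/10. \tag{1}$$

In [3, 4], a temperature step moves a particle from bundle $i$ to bundle $j$ with probability proportional to $|\Delta T|/(T|i-j|)$. These probabilities can add up to about $(|\Delta T|/T)\ln n$. Large networks therefore require small steps, and we work in the limit $\Delta T/T\to0$. The rule leaves the level within the new bundle unspecified, and we choose a vacant level uniformly.

***Cooling process.*** With $\tau=\ln(T_0/T)$ as time, each particle in bundle $i$ jumps to each non-full bundle $j<i$ at rate $1/(i-j)$. The resulting path of graphs $G(\tau)$ is the *cooling history*.

***Heating process.*** With $\ln T$ as time, each particle in bundle $i$ jumps to bundle $j$, for $i<j<n$, at rate $\bigl(1-\frac{p_j}{n-j}\bigr)/(j-i)$.

Let $k_x$ be the degree of node $x$, and put
$$\pi(x)=\frac{k_x}{2m},\qquad R=\sum_x\pi(x)^2=\frac{\langle k^2\rangle}{n\langle k\rangle^2}.$$
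The *spectral gap* is the largest $\lambda$ such that, for every function $f$ on the nodes,
$$\sum_{\text{links }xy}(f_x-f_y)^2\ge\lambda\min_c\sum_xk_x(f_x-c)^2 .$$

We set $H=\sum_{j\le n}1/j$ and $h=\lfloor n/2\rfloor$. The letter $C$ denotes constants, and "w.h.p." means with probability tending to one. A probability is *negligible* if it is smaller than every power of $1/n$.

## III. Fermionic Networks: Structure

### A. Degrees and expansion

**Proposition 1.** *W.h.p. the cooling history has all of the following properties.*

(a) *At every $\tau$, all degrees are at least $d/(40H)$.*

(b) *At every $\tau$, the spectral gap is at least $1/200$.*

(c) *By $\tau=20\ln n$ the gas is in its ground state, where no jump is possible.*

(d) *On each cell $[jH^{-5},(j+1)H^{-5}]$, $j=0,1,\dots$, every degree varies by a factor of at most $1+\varepsilon$, where $\varepsilon=H^{-2}$.*

*Proof.* By Chebyshev's inequality, the initial graph satisfies w.h.p.
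$$\frac{nd}{3}\le m\le 0.6\,nd,\qquad \sum_{i\le h}p_i\ge\frac m2,\qquad B:=\sum_{i<n}\frac{p_i}{n-i}\le2d. \tag{2}$$
Downward jumps preserve these inequalities, and there are at most $n^3$ jumps in all.

Given the history of the occupation numbers, the occupied levels in the different bundles are independent uniform subsets after each jump. Indeed, deleting a uniform particle and filling a uniform vacancy both preserve this property. The conditional mean degree is thus
$$\bar k_x=p_x+q_x,\qquad q_x=\sum_{i<x}\frac{p_i}{n-i}.$$

*Inflow bound.* Put $I_x=\sum_{j>x}p_j/(j-x)$ and $Z=I_x/(8H)-p_x$. If bundle $x$ is full, then $I_x\le Hp_x$. Hence, while $Z>0$, the bundle is not full and $Hp_x<I_x/8$. The relative drift of $e^Z$ then has three relevant contributions.

- Entries into $x$ have total rate $I_x$ and lower $Z$ by at least 1. They contribute at most $-(1-e^{-1})I_x$.
- Exits from $x$ have total rate at most $Hp_x$ and raise $Z$ by 1. They contribute at most $(e-1)I_x/8$.
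- Jumps $l\to j$ with $x<j<l$ have rate at most $p_l/(l-j)$ and raise $Z$ by $(l-j)/[8H(j-x)(l-x)]$. Since $e^z-1\le2z$ on $[0,1]$, they contribute at most $I_x/4$.

No other jump raises $Z$. The sum is negative, so $e^Z$ is a supermartingale during each excursion above zero.

An excursion that begins after time zero starts at $Z\le1$. At time zero, independence of the levels gives
$$\mathbb Ee^Z\le\exp\{\zeta(n-x)(e^{-1}-1+1/4)\}\le1.$$
Each excursion therefore reaches $11H$ with probability $O(n^{-11})$. A union bound over nodes and excursions shows that w.h.p.
$$I_x\le8Hp_x+88H^2\qquad\text{for all }x,\tau. \tag{3}$$

*Part (a).* Counting the particles below, in and above bundle $x$ gives $m\le nq_x+p_x+nI_x$. With (2) and (3), this yields
$$\bar k_x\ge \frac d{30H}. \tag{4}$$
Conditionally on the occupation numbers, $k_x-p_x$ is a sum of independent Bernoulli variables. Chernoff's bound and a union bound over the jumps give, w.h.p.,
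$$|k_x-\bar k_x|\le\varepsilon\bar k_x/10\qquad\text{for all }x,\tau. \tag{5}$$
This proves (a).

*Part (b).* Let $\bar f_i$ and $V_i$ be the mean and variance of $f$ under the uniform law on $\{i+1,\dots,n\}$. The conditional mean of the Dirichlet sum is
$$\mathcal E=\sum_ip_i\left[(f_i-\bar f_i)^2+V_i\right].$$
Comparing nested sets of nodes gives
$$V_h+(\bar f_i-\bar f_h)^2\le2V_i\quad(i\le h),\qquad (\bar f_i-\bar f_h)^2\le\frac{nV_h}{n-i}\quad(i>h).$$
By (2), $\mathcal E\ge mV_h/4$, and so
$$\sum_ip_i(\bar f_i-\bar f_h)^2\le2\mathcal E+nBV_h\le26\mathcal E.$$
Therefore
$$\sum_x\bar k_x(f_x-\bar f_h)^2=\sum_ip_i\left[(f_i-\bar f_h)^2+V_i+(\bar f_i-\bar f_h)^2\right]\le2\mathcal E+3\cdot26\,\mathcal E=80\mathcal E. \tag{6}$$

We transfer (6) to the actual graph with the matrix Chernoff bound [14]. Consider independent positive semidefinite matrices of size at most $n$ and norm at most $b$, whose sum has a mean with least eigenvalue at least $\mu$. The bound states that the least eigenvalue of the sum is below $\mu/2$ with probability at most $ne^{-\mu/(8b)}$.

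Its proof estimates the expectation of a trace exponential, which is convex in the sum. By Hoeffding's comparison [15], applied one bundle at a time, the bound also holds when each bundle samples its levels without replacement.

Apply it to the Laplacians of the individual links, conjugated by $\mathrm{diag}(\bar k)^{-1/2}$ and restricted to the orthogonal complement of $(\bar k_x^{1/2})_x$. By (6) and (4) we may take $\mu=1/80$ and $b=60H/d$. The failure probability is negligible. A union bound over the jumps, together with (5), proves (b).

*Part (c).* Let $\alpha_x$ count the particles in bundles above $x$, and let $\beta_x$ count the vacancies in bundles up to $x$. The quantity $E=\sum_x\min(\alpha_x,\beta_x)\le n^3$ vanishes exactly in the ground state. A jump $l\to j$ lowers it by $l-j$. Its drift is therefore $-\Psi$, where $\Psi=\sum_{j\text{ non-full}}\alpha_j$.

We split the sum defining $E$ into three parts.

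- Non-full bundles contribute at most $\Psi$.
- Full bundles $x\le h$ hold at least $n/2$ particles each. They contribute at most $n\sum_{j\text{ non-full}}\#\{\text{full }x\in(j,h]\}\le2\Psi$.
- Bundles $x>h$ contribute at most $n\alpha_h/2$. This is at most $2\Psi$, because (1) and (2) leave at least $n/3$ non-full bundles $j\le h$.

Hence $E\le5\Psi$ and $\mathbb EE(\tau)\le n^3e^{-\tau/5}$, which proves (c).

*Part (d).* Let $k^\circ$ be the value of $\bar k_x$ at the start of a cell, and let $\Theta$ be its total variation since then. Stop when $\Theta>\varepsilon k^\circ/10$ or when (3) fails. Until then, $\Theta$ grows by steps of size at most 1, at mean rate at most
$$I_x+Hp_x+HB\le CH^2k^\circ,$$
by (2)–(4). The exponential supermartingale bound shows that $\Theta$ exceeds $\varepsilon k^\circ/10$ within the cell with probability at most $\exp(-\varepsilon k^\circ/10+2CH^{-3}k^\circ)$. This is negligible. By (c) only $O(H^6)$ cells matter, so (d) follows from (5). ∎

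### B. Second moment of the degree distribution

Without exclusion, a particle follows the harmonic descent chain $X_\tau$ of Aldous, Janson and Li [16]. Its representation by a subordinator and its Mellin analysis are known [17, 18]. We recall the short derivation.

Let $Y_\tau$ be the subordinator for which $e^{-Y_\tau}$ is multiplied by a factor $v\in(0,1)$ with intensity $dv/(1-v)$. For $\operatorname{Re}s<1$,
$$\mathbb Ee^{sY_\tau}=e^{\tau\Lambda(s)},\qquad\Lambda(s)=\sum_{j\ge1}\frac{s}{j(j-s)}.$$
In particular, $\Lambda(1/2)=2\ln2$, $\Lambda'(0)=\pi^2/6$ and $\Lambda'(1/2)=\pi^2/2$.

Suppose each jump of $Y$ retains each of $r$ items independently with probability $v$. Exactly $j\ge1$ items are then lost at rate
$$\binom rj\int_0^1(1-v)^{j-1}v^{r-j}\,dv=\frac1j,$$
which is the cooling rate. The initial law $\mathbb P(X_0=i)=(n-i)/\binom n2$ is itself a binomial mixture. Consequently
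$$X_\tau-1\sim\mathrm{Bin}(n-2,\Xi_\tau),\qquad\Xi_\tau=\Xi_0e^{-Y_\tau}, \tag{7}$$
where $\Xi_0$ is independent of $Y$ and has density $2(1-y)$ on $[0,1]$.

The density of $\Xi_\tau$ is $\rho_\tau(y)=\mathbb E[2e^{Y_\tau}(1-ye^{Y_\tau})_+]$, which is non-increasing in $y$. Define
$$\Gamma_\tau(y)=\int_0^y\frac{\rho_\tau(z)}{1-z}\,dz,\qquad\kappa(\tau)=\frac14\int_0^1(\rho_\tau+\Gamma_\tau)^2\,dy, \tag{8}$$
$$\theta(a)=2\max_{0\le s\le1/2}\,[s-a\Lambda(s)]. \tag{9}$$

**Proposition 2.** *Suppose also that $d=n^{o(1)}$. The following hold in probability.*

(a) $nR(\tau)\to\kappa(\tau)$, *uniformly on bounded intervals.*

(b) $-\ln R(a\ln n)/\ln n\to\theta(a)$, *uniformly in $a\ge0$.*

(c) *In the ground state, $2dR\to1$.*

*Proof.* We compare with the *free gas*, in which particles move independently and no jump is blocked. Put $m^*=\zeta\binom n2$, and let $U_{(x)}$ be the $x$th smallest of $n-1$ independent uniform variables. By (7), the free mean occupation is
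$$p_x^*=m^*\,\mathbb P(X_\tau=x)=\frac d2\,\mathbb E\rho_\tau(U_{(x)}). \tag{10}$$
It is non-increasing in $x$.

Markov's and Jensen's inequalities, together with $\mathbb E[1/(1+\mathrm{Bin}(n-2,\xi))]\le1/((n-1)\xi)$, give for $0\le s<1$
$$\mathbb P(X_\tau\le x)\le\Big(\frac x{n-1}\Big)^s\,\mathbb E\Xi_\tau^{-s},\qquad\mathbb E\Xi_\tau^{-s}=\frac{2e^{\tau\Lambda(s)}}{(1-s)(2-s)}. \tag{11}$$

*Absence of blocking.* Fix $a_1<6/\pi^2$ and consider $\tau\le a_1\ln n$. For small $s>0$ we have $s>a_1\Lambda(s)$. Thus (11) gives $p_x^*\le p_1^*\le n^{1-c}$ for some $c>0$. For $x>n/2$, monotonicity gives $p_x^*\le m^*/x\le d$.

The number of particles that ever visit bundle $x$ is a sum of independent Bernoulli variables. Its mean is at most $d+a_1H\ln n\cdot\sup_{j>x,\tau}p_j^*$. By Chernoff's bound, w.h.p. no bundle $x\le n-n^{1/3}$ ever fills. The remaining bundles are w.h.p. empty initially, since $\zeta n^{2/3}\to0$, and they stay empty. So the true and free occupation numbers can be coupled to agree w.h.p. throughout this range.

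In the free gas, $p_x$ and $q_x$ are sums of independent variables with values in $[0,1]$. Put $k_x^*=p_x^*+q_x^*$, where $q_x^*=\sum_{i<x}p_i^*/(n-i)\le d$. Chernoff's bound gives $|\bar k_x-k_x^*|\le\varepsilon(k_x^*+d/H)$ at all cell endpoints in the range. By (4) and (5),
$$k_x=(1+O(\varepsilon))\,k_x^* \tag{12}$$
at those points. Proposition 1(d) controls $R$ between them.

*Part (a).* The Mellin transform in (11) and Plancherel's theorem show that $\tau\mapsto\rho_\tau$ is continuous into $L^2[0,1]$.

Consider the map from $\rho$ to the step function with values $\mathbb E\rho(U_{(x)})$, $x=1,\dots,n-1$. By Jensen's inequality it is an $L^2$ contraction. It converges to the identity on continuous functions, and hence uniformly on compact subsets of $L^2$.

Thus $2p_x^*/d$, as a function of $y=x/n$, converges to $\rho_\tau$ in $L^2$. It follows that $2q_x^*/d$ converges to $\Gamma_\tau$ uniformly away from $y=1$, and this function is bounded by 2. Since $2m=(1+o(1))nd$, (12) proves (a).

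*Part (b), upper bound on $R$.* Combine $p_x^*\le m^*\,\mathbb P(X_\tau\le x)/x$ with (11) and (12). For $0\le s\le1/2$ this gives
$$R\le Cn^{-2s}e^{2\tau\Lambda(s)}\sum_{x\le n}x^{2s-2}+\frac Cn\le CHn^{-2s}e^{2\tau\Lambda(s)}+\frac Cn .$$
Hence $R\le n^{-\theta(a)+o(1)}$ uniformly for $a\le a_1$. For larger $a$, use $R\le1$ and the fact that $\theta(a)\le\theta(a_1)\to0$ as $a_1\uparrow6/\pi^2$.

*Part (b), lower bound on $R$.* Fix $0<a<6/\pi^2$ and put $\tau=a\ln n$. Let $s>0$ attain the maximum in (9), and set $y=a\Lambda'(s)\le1$. Then either $y=1$ or $s=1/2$.

Take $L=\lceil2n^{1-y}\rceil$. By (7), Markov's inequality and Cramér's theorem,
$$\mathbb P(X_\tau\le L)\ge\tfrac12\,\mathbb P\big(Y_\tau\ge\tau\Lambda'(s)\big)=n^{-(sy-a\Lambda(s))+o(1)}.$$
Since $sy-a\Lambda(s)\le1/2$, the number $S_L$ of particles in the first $L$ bundles has a diverging mean and is concentrated. The Cauchy–Schwarz inequality gives
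$$R\ge\frac{S_L^2}{4m^2L}\ge n^{-2(sy-a\Lambda(s))-(1-y)-o(1)}=n^{-\theta(a)-o(1)}.$$
In the true gas $S_L$ never decreases, so this bound persists at all lower temperatures. Also $R\ge1/n$ always. A finite grid of values of $a$ and the continuity of $\theta$ complete (b).

*Part (c).* The ground state has $(1+o(1))d/2$ full bundles, whose nodes have degree $n-1$. All but one of the other nodes have degree $O(d)$. Hence $R=(1+o(1))/(2d)$. ∎

The function $\kappa$ can be made more explicit. We have $\int\Gamma_\tau=1$ and $\Gamma_\tau\le\mathbb E(1-\Xi_0)^{-1}=2$. Integration by parts gives $\int\rho_\tau\Gamma_\tau=\frac12\int\Gamma_\tau^2$. Plancherel's theorem then yields
$$\kappa(\tau)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{2\tau\operatorname{Re}\Lambda(1/2+i\omega)}}{(\frac14+\omega^2)(\frac94+\omega^2)}\,d\omega+\frac12\int_0^1\Gamma_\tau^2 .$$

The last term lies in $[1/2,1]$. The real part in the exponent decreases with $|\omega|$ and equals $2\ln2-7z_3\omega^2+O(\omega^4)$, where $z_3=\sum_jj^{-3}$. Bounding it by its maximum, and applying Laplace's method, we obtain
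$$\kappa\le1+\frac13\Big(\frac{T_0}T\Big)^{4\ln2},\qquad\kappa\sim\frac{8\,(T_0/T)^{4\ln2}}{9\sqrt{14\pi z_3\ln(T_0/T)}}\quad(T\to0). \tag{13}$$

Finally, $(\rho_\tau+\Gamma_\tau)/2$ has integral 1, and it is constant only when $\rho_\tau=\rho_0$. Thus $\kappa(0)=1$, and $\kappa(\tau)>1$ for every $\tau>0$.

## IV. Fermionic Networks: Opinion Dynamics

Initially, agents hold opinion 1 independently with a fixed probability $u\in(0,1)$, and opinion 0 otherwise. Each agent copies a uniformly chosen current neighbor at rate one, and an isolated agent keeps its opinion. Let $u_t$ be the fraction holding opinion 1, and let $t_c$ be the consensus time.

Let $W$ be the Wright–Fisher diffusion, which solves $dW=\sqrt{W(1-W)}\,dB$ with $W_0=u$, where $B$ here denotes Brownian motion. Let $t_*$ be its absorption time. Let $N^r(a)$ be the block count of Kingman's coalescent started from $r\le\infty$ blocks, so that it falls from $j$ to $j-1$ at rate $\binom j2$.

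With $\varphi(j)=u^j+(1-u)^j$, the classical duality [19] reads
$$\mathbb EW_a^r=\mathbb Eu^{N^r(a)},\qquad F(a):=\mathbb P(t_*\le a)=\mathbb E\varphi(N^\infty(a)).$$
The function $F$ is continuous, with $F(0)=0$, $F(\infty)=1$, and $F(a)<1$ for finite $a$.

### A. Networks with changing degrees

We first allow agent $x$ to copy agent $y$ at rate $P_t(x,y)$. Here $P_t$ is any deterministic, piecewise constant family of stochastic matrices with zero diagonal.

Traced backward in time, opinions follow coalescing random walks. Let $Q_{t,s}$, for $s\le t$, be the transition matrix of one walk from time $t$ back to time $s$. We assume the merging condition (compare [20])
$$\|Q_{s+\ell,s}(x,\cdot)-Q_{s+\ell,s}(x',\cdot)\|_1\le n^{-4}\qquad\text{for all }s,x,x', \tag{14}$$
with some $\ell\ge1$.

The convex hulls of the rows of $Q_{t,s}$ are nested, and they shrink to a point $\mu_s$ as $t\to\infty$. We have $\mu_tQ_{t,s}=\mu_s$, and every row of $Q_{s+\ell,s}$ lies within $n^{-4}$ of $\mu_s$.

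**Theorem 1.** *Assume (14), that all entries of $P_t$ are at most $1/D$, and that $\ell(\ln n)^3/D\to0$. Put $A(t)=2\int_0^t\|\mu_s\|_2^2\,ds$. Then, for every fixed $r$,*
$$\sup_t\big|\mathbb P(t_c\le t)-F(A(t))\big|\to0,\qquad\sup_t\big|\mathbb Eu_t^r-\mathbb EW_{A(t)}^r\big|\to0. \tag{15}$$

No reversibility, stationarity or slow variation is assumed.

*Proof.* We first follow a sample of lineages, then the whole population.

*A sample.* Let $K$ be the number of ancestors at time $s$ of $r$ distinct agents at time $t$. We claim that
$$\big\|\mathrm{Law}(K)-\mathrm{Law}\big(N^r(A(t)-A(s))\big)\big\|_1\le\frac{Cr^3\ell}D. \tag{16}$$

Index everything by backward time $v$. Then $\mu'=\mu P-\mu$. So $\mu$ is an exponentially weighted average of vectors of the form $\mu P$, and its entries are at most $1/D$.

Put $\gamma_v=2\sum_{x,y}\mu_v(x)P_v(x,y)\mu_v(y)\le2/D$. The identity
$$\frac d{dv}\|\mu_v\|_2^2=\gamma_v-2\|\mu_v\|_2^2$$
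shows that $\int_0^{t-s}\gamma_v\,dv$ differs from $A(t)-A(s)$ by at most $1/D$.

Let $K_v$ be the number of lineages and let $x_1,x_2,\dots$ be their positions. They merge with intensity $\Phi_v=\sum_{i\ne j}P_v(x_i,x_j)\le r^2/D$. Writing $b_j=\mathbb P(K_v=j)$ and $f_j=\mathbb E[\Phi_v;K_v=j]$, we have $b_j'=f_{j+1}-f_j$.

For $v\ge\ell$, continue the lineages present at time $v-\ell$ as independent walks. These agree with the true lineages unless a merger occurs in $(v-\ell,v]$. Call that event $\mathcal M_v$.

Given the state at time $v-\ell$, each independent walk has a law within $n^{-4}$ of $\mu_v$ at time $v$. The expected value of $\Phi_v$ for these walks is therefore $\binom{K_{v-\ell}}2\gamma_v$, up to an error $2r^2n^{-4}/D$. Replacing the true lineages by the independent ones, and then $K_{v-\ell}$ by $K_v$, gives
$$\sum_j\Big|f_j-\binom j2\gamma_vb_j\Big|\le\frac{r^2}D\left(4\,\mathbb P(\mathcal M_v)+2n^{-4}\right).$$

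For $v<\ell$, the left side is at most $2r^2/D$. There are fewer than $r$ mergers in all, so $\int\mathbb P(\mathcal M_v)\,dv\le r\ell$. If $t-s\le n^2$, the integrated error is thus $O(r^3\ell/D)$.

So $(b_j)$ solves Kingman's forward equation at speed $\gamma_v$, up to this error. Markov semigroups contract the $\ell^1$ norm, and shifting the clock by $1/D$ changes the law by $O(r^2/D)$. This gives (16) for $t-s\le n^2$.

After a duration $n^2$, the clock has advanced by at least $2n$. Kingman's count then equals 1 with probability at least $1-1/n$. Both counts are non-increasing and $D\le n$, so (16) extends to longer durations.

Finally, $\mathbb Eu_t^r=\mathbb Eu^K$, where $K$ counts the ancestors at time 0 of $r$ uniformly sampled agents. These agents are distinct with probability $1-O(r^2/n)$. This proves the second assertion of (15).

*The whole population.* Fix $\eta>0$, and put $r=\lceil\eta^{-1}\ln n\rceil$ and $r'=\lceil r/\eta\rceil$. The error in (16) tends to zero for samples of size up to $r'$.

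Jensen's inequality in the forward equation gives $\mathbb EN^r(a)\le1+2/a$. Hence, over a clock interval of length $8/r$, any $r$ lineages leave at most $r/2$ ancestors on average.

Split the lineages into groups of $r$, with one smaller remainder. One such interval then takes a count $j$ to a mean count of at most $j/2+r$. After $\lceil\log_2n\rceil$ intervals, whose total clock length is at most $13\eta$, the mean count is at most $3r$. With probability at least $1-3\eta$, at most $r'$ lineages remain.

Now $\mathbb P(t_c\le t)=\mathbb E\varphi(K)$, where $K$ counts the ancestors at time 0 of all agents at time $t$. The function $\varphi$ is non-increasing. Apply (16) to the remaining lineages for a lower bound, and to $r'$ fixed agents for an upper bound. With $F=0$ on the negative axis,
$$F(A(t)-13\eta)-3\eta-o(1)\le\mathbb P(t_c\le t)\le\mathbb E\varphi\big(N^{r'}(A(t))\big)+o(1).$$
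By Dini's theorem, $\mathbb E\varphi(N^{r'}(a))\to F(a)$ uniformly on $[0,\infty]$. Letting $\eta\to0$ finishes the proof. ∎

For graphs, the clock can be read from the degrees.

**Theorem 2.** *Let $G_t$ be a piecewise constant family of graphs on $n$ nodes, with minimum degree at least $D$ and spectral gap at least a fixed $\lambda>0$. Suppose the time axis splits into $J$ intervals, on each of which every $\pi_t(x)$ varies by a factor of at most $1+\varepsilon$. If $\varepsilon\ln n\to0$ and $J(\ln n)^4/D\to0$, then (15) holds with $A(t)$ replaced by $2\int_0^tR(G_s)\,ds$.*

*Proof.* Within one interval, fix one of the measures $\pi_t$ and call it $\pi$. Let $\nu$ be a signed measure of total mass zero, evolving backward by $\nu'=\nu(P_t-I)$, and put $g=\nu/\pi_t$.

Reversibility, the spectral gap and $\|I-P_t\|_{L^2(\pi_t)}\le2$ give
$$\frac d{dv}\sum_x\frac{\nu(x)^2}{\pi(x)}=-2\Big\langle\frac{\pi_t}\pi g,(I-P_t)g\Big\rangle_{\pi_t}\le-2(\lambda-2\varepsilon)\|g\|_{\pi_t}^2\le-\lambda\sum_x\frac{\nu(x)^2}{\pi(x)}.$$
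Since $\pi(x)\ge n^{-2}$, any two walks merge in the sense of (14) within time $\ell_0=12\lambda^{-1}\ln n$.

Every window of length $J\ell_0$ contains a stretch of length $\ell_0$ inside one interval. So Theorem 1 applies with $\ell=J\ell_0$.

To identify the clock, note that, coordinate by coordinate,
$$|\pi(P_t-I)|=|(\pi-\pi_t)(P_t-I)|\le2\varepsilon\pi_t\le3\varepsilon\pi .$$
If $[s,s+\ell_0]$ lies inside the interval, positivity of the evolution implies
$$e^{-3\varepsilon\ell_0}\pi\le\pi Q_{s+\ell_0,s}\le e^{3\varepsilon\ell_0}\pi .$$
The middle vector lies within $n^{-4}$ of $\mu_s$. Hence $\mu_s(x)=(1+o(1))\pi_s(x)$, uniformly in $x$.

The remaining times have total length at most $J\ell_0$. At those times, both $\|\mu_s\|_2^2$ and $R(G_s)$ are at most $1/D$. Therefore, uniformly in $t$,
$$A(t)=(1+o(1))\,2\int_0^tR(G_s)\,ds+o(1).$$
The functions $F(a)$ and $\mathbb EW_a^r$ are continuous on $[0,\infty]$, so the theorem follows. ∎

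### B. Consensus under cooling

A *cooling schedule* is any non-decreasing function $\tau(t)\ge0$, which may depend on $n$. At time $t$ the agents interact on $G(\tau(t))$. Sudden quenches are allowed.

**Theorem 3.** *Assume (1). W.h.p. the cooling history is such that, uniformly over all cooling schedules and all $t$,*
$$\mathbb P(t_c\le t\mid\text{history})=F(A(t))+o(1),\qquad A(t)=2\int_0^tR(\tau(s))\,ds .$$
*Each conditional moment of $u_t$ differs by $o(1)$ from the corresponding moment of $W_{A(t)}$.*

*Proof.* Under any schedule, the cells of Proposition 1 correspond to $J=O(H^6)$ time intervals, the last of which is the ground state. Apply Theorem 2 with $D=d/(40H)$, $\lambda=1/200$ and $\varepsilon=H^{-2}$. Its hypotheses hold because $H^{11}/d\to0$. None of these parameters depends on the schedule. ∎

In particular, the magnetization $M_t=|2u_t-1|$ measured in [4] satisfies
$$\mathbb E[M_t^2\mid\text{history}]=1-4u(1-u)e^{-A(t)}+o(1).$$

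**Corollary 4.** *Suppose also that $d=n^{o(1)}$.*

(a) *If $\tau(t)=\sigma(t/n)$ for a fixed finite non-decreasing function $\sigma$, then*
$$\mathbb P(t_c\le ny)\to F\Big(2\int_0^y\kappa(\sigma(z))\,dz\Big).$$
*At a constant temperature $T\le T_0$, the ratio $t_c/n$ converges in law to $t_*/(2\kappa(\ln(T_0/T)))$.*

(b) *After a quench to $T=T_0n^{-a}$, we have $\ln t_c/\ln n\to\theta(a)$ in probability, where*
$$\theta(a)=\begin{cases}1-4a\ln2,&0\le a\le2/\pi^2,\\[2pt]2\,[s-a\Lambda(s)]\ \text{ with }a\Lambda'(s)=1,&2/\pi^2<a<6/\pi^2,\\[2pt]0,&a\ge6/\pi^2.\end{cases}$$

(c) *If $T(t)=T_0(1+t)^{-b}$ with $b>0$, then, in probability,*
$$\frac{\ln t_c}{\ln n}\to\max_{0\le s\le1/2}\frac{2s}{1+2b\Lambda(s)} .$$
*For $b\le2/(\pi^2-8\ln2)$, this limit equals $1/(1+4b\ln2)$.*

(d) *After a quench to $T\le T_0n^{-20}$, the ratio $t_c/d$ converges in law to $t_*$.*

*Proof.* Parts (a), (b) and (d) follow by inserting Proposition 2 into Theorem 3, using Proposition 1(c) for (d). In (b), the three cases correspond to the maximum in (9) lying at $s=1/2$, in the interior, or at $s=0$.

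For (c), Proposition 2(b) gives $A(n^y)=n^{y-\theta(by)+o(1)}$ for each $y>0$. By (9), $y<\theta(by)$ holds exactly when $y<2s/(1+2b\Lambda(s))$ for some $s\in[0,1/2]$. The maximum is attained at $s=1/2$ when the root of $y=\theta(by)$ satisfies $by\le2/\pi^2$. This is the stated condition on $b$. ∎

Since $\kappa(\tau)>1$ for $\tau>0$, every fixed amount of cooling accelerates consensus. At $T=0.6\,T_0$, the lowest temperature of the voter simulations in [4], (13) bounds the limiting acceleration by 2.4. Such a factor is easy to miss on the logarithmic time axis used there.

One outcome is indeed independent of temperature. Under cooling, opinion 1 wins with probability $u$ whenever consensus is certain, since $\mathbb Eu_t=u$ at all times.

### C. Consensus under reheating

**Proposition 5.** *Assume (1) and $d=n^{o(1)}$. Cool as in Corollary 4(a) until time $ny$. Then raise the temperature instantly by a fixed factor $e^c>1$, and never lower it again. The probability that consensus is ever reached tends to*
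$$F\Big(2\int_0^y\kappa(\sigma(z))\,dz\Big)<1 .$$

*Proof.* Write $a$ for the argument of $F$. Corollary 4(a) gives the lower bound $F(a)$.

For the upper bound, fix $L$. By (11), with $s$ arbitrarily close to 1, and the absence of blocking, the first $L$ bundles hold $n^{o(1)}$ particles just before heating. During heating, no particle enters this set of bundles. Each particle in it leaves the set at rate at least
$$\sum_{d<j\le n/2}\frac{1-2p_j/n}{j}\ge\ln\frac nd-O(1)=(1-o(1))\ln n .$$
Each therefore remains with probability at most $n^{-c+o(1)}$, and w.h.p. all $L$ bundles are emptied.

Every link of the nodes $1,\dots,L$ belongs to these bundles, so those nodes stay isolated forever. Consensus then requires them to agree at time $ny$. By (16), with the clock identified in Theorem 2 and Proposition 2(a), the probability of agreement tends to $\mathbb E\varphi(N^L(a))$. Letting $L\to\infty$ gives $F(a)$. ∎

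## V. Conclusion

Temperature controls opinion dynamics on fermionic networks. Under cooling, the limiting law of the magnetization is always a Wright–Fisher law, but its clock depends on the whole schedule. The consensus exponent passes through three regimes as the temperature falls, and a sudden reheating can leave the population divided permanently. Theorems 1 and 2 do not use the gas and apply to other networks with changing degrees.

The results are asymptotic and concern the small-step limit with a uniform choice of vacant levels. The power 12 in (1) is not optimized, and bounded mean degree is not covered. Gradual heating remains open, as do the consensus exponents when $d$ grows like a positive power of $n$.
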